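# Density in the singular ideal of étale groupoid C\*-algebras via Frobenius reciprocity and integrality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the compactly supported singular functions of an amenable second countable étale groupoid are dense in its singular ideal, unless a limit subgroup of an isotropy group has an exceptional permutation action. Such an action has no non-trivial finite quotient and no transitive normal subgroup that is locally virtually nilpotent. The result covers arbitrary amenable isotropy groups when the limit subgroups are separable or subnormal. It covers all limit subgroups in a class of groups containing the Grigorchuk group, the torsion GGS groups, the amenable linear groups, and all extensions of these with locally virtually nilpotent kernel. For amenable groups in this class, we also characterize algebraically when one quasi-regular representation is weakly contained in another.

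## 1. Introduction

Groupoids of germs, and the groupoids attached to semigroups and self-similar groups, are often not Hausdorff. The reduced C\*-algebra of such a groupoid $G$ can contain non-zero functions that vanish on a dense set. These form the *singular ideal* $J$, and the usual simplicity criteria apply only to the quotient $C^*_{ess}(G)=C^*_r(G)/J$ [CEPSS].

Hume [Hu1] characterized when $J=\{0\}$ by computing its isotropy fibres. When $J\neq\{0\}$, one would like generators for it. Its intersection with the convolution algebra $\mathscr C_c(G)$ is described by explicit linear equations [BGHL, Hu1, GH], and it was asked in [CEPSS, BGHL] whether this intersection is dense in $J$. Martínez and Szakács [MSz] gave non-amenable counterexamples, which leaves the following.

**Question 1.1** ([GH, Question 1]). Is $J\cap\mathscr C_c(G)$ dense in $J$ for every amenable étale groupoid $G$?

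Gonzales and Hume [GH] reduced this to a question about the isotropy groups $G^x_x$ and Hume's families $\mathcal X(x)$ of limit subgroups. They answered it when $G^x_x$ is finite-by-nilpotent, and when the members of $\mathcal X(x)$ are all finite, all of finite index, or all normal. We give one group-theoretic criterion that contains these four cases and many others.

**Definition 1.2.** A subgroup $Y$ of a finitely generated group $\Lambda$ is *exceptional* if both of the following hold.

- **(E1)** No proper subgroup of $\Lambda$ containing $Y$ is normal or has finite index.
- **(E2)** The permutation group induced by $\Lambda$ on $\Lambda/Y$ has no transitive normal subgroup that is locally virtually nilpotent.

A subgroup $X$ of a group $\Gamma$ is *tame* if there is no finitely generated $\Lambda\le\Gamma$ in which $X\cap\Lambda$ is exceptional.

Note that $Y=\Lambda$ fails (E2).

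**Theorem A** (5.6). *Let $G$ be an amenable second countable étale groupoid. Suppose that for every unit $x$, the minimal members of $\mathcal X(x)$ are tame in $G^x_x$. Then $J\cap\mathscr C_c(G)$ is dense in $J$.*

Separable subgroups and subnormal subgroups are tame in every group. There are also many groups in which every subgroup is tame. Let $\mathcal M$ be the class of groups whose finitely generated subgroups have no maximal subgroups of infinite index. Let $\mathcal C$ be the class of groups in which every finitely generated subgroup $\Lambda$ has a locally virtually nilpotent normal subgroup $N$ with $\Lambda/N\in\mathcal M$.

**Theorem B** (6.1 and 6.2). *If $G$ is amenable and second countable and its isotropy groups lie in $\mathcal C$, then $J\cap\mathscr C_c(G)$ is dense in $J$. The class $\mathcal C$ contains every group that is, modulo a locally virtually nilpotent normal subgroup,*

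- *a subgroup of the first Grigorchuk group or of a torsion GGS group,*
- *an amenable linear group over any field, or*
- *metabelian.*

Thus $\mathcal C$ contains groups of intermediate growth, lamplighter groups over them, the Houghton groups, and all elementary amenable groups of finite Hirsch length.

These results come from a theorem on group representations. For a set $\mathcal X$ of subgroups of $\Gamma$, put $\lambda_{\Gamma/\mathcal X}=\bigoplus_{X\in\mathcal X}\lambda_{\Gamma/X}$.

**Theorem C** (5.4). *Let $\Gamma$ be a countable amenable group, and let $\mathcal X$ be a closed conjugation invariant set of subgroups whose minimal members are tame. The following are equivalent for a unitary representation $\sigma$ of $\Gamma$.*

1. *$\sigma$ is weakly contained in $\lambda_{\Gamma/\mathcal X}$.*
2. *Every element of $\mathbb C[\Gamma]$ that vanishes in $\lambda_{\Gamma/\mathcal X}$ vanishes in $\sigma$.*
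3. *For every finite $F\subseteq\Gamma$, the spaces of $(X\cap F)$-fixed vectors, $X\in\mathcal X$, span a dense subspace.*

Bekka and Kalantar [BK] studied when two quasi-regular representations are weakly equivalent. Hume [Hu2] considers the case where one of them is the regular representation, and asks for a full answer for amenable groups. Theorem C gives the answer within $\mathcal C$.

**Theorem D** (5.5). *Let $\Gamma\in\mathcal C$ be countable and amenable, and let $H,K\le\Gamma$. Then $\lambda_{\Gamma/H}\prec\lambda_{\Gamma/K}$ if and only if, on every finite subset of $\Gamma$, the function $1_H$ agrees with a rational linear combination of the functions $1_{gKh}$, $g,h\in\Gamma$.*

The proof has three steps. Section 3 shows that weak containment in $\lambda_{\Gamma/\mathcal X}$ can be tested on one finite set $F$ at a time, by writing the identity as a sum of positive operators supported on fixed vectors. This permits an induction on $|F|$, rather than on the structure of $\Gamma$, and is the reason we can go beyond elementary amenable groups. Section 4 carries out the induction using a form of Frobenius reciprocity for annihilators. The induction can stop only at a subgroup satisfying (E1). Section 5 treats such subgroups when (E2) fails, by converting the noncommutative Cayley–Hamilton theorem of Paré and Schelter [PS] into a norm estimate.

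We do not settle Question 1.1 in general, because amenable groups can have exceptional subgroups. Section 6 gives examples of tame subgroups and describes what remains.

## 2. Background

Groups are discrete and countable, and their representations are unitary. We write $\prec$ for weak containment.

### 2.1. Families of subgroups

A *family* in $\Gamma$ is a conjugation invariant set $\mathcal X$ of subgroups that is closed in $\{0,1\}^\Gamma$. For $X\le \Gamma$, let $\delta_X\in\mathbb C[\Gamma/X]$ be the basis vector of the trivial coset. Put
$$I(\mathcal X)=\{a\in\mathbb C[\Gamma]: a\delta_X=0\text{ for all }X\in\mathcal X\},\qquad J(\mathcal X)=\ker\lambda_{\Gamma/\mathcal X}\subseteq C^*(\Gamma).$$
By invariance, $I(\mathcal X)=J(\mathcal X)\cap\mathbb C[\Gamma]$. In particular $I(\mathcal X)$ is a two-sided \*-ideal. Note that $I(\emptyset)=\mathbb C[\Gamma]$.

The equation $a\delta_X=0$ says that $a$ sums to zero on each left coset of $X$. This gives the following observation.

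**Remark 2.1.** Suppose $a$ is supported in a finite set $D$ and $a\delta_X=0$. Then $a\delta_{X'}=0$ whenever $X'\supseteq X\cap D^{-1}D$. In particular, $\{X:a\delta_X=0\}$ is clopen.

Let $\mathcal O(X)$ be the closure of the conjugacy class of $X$. Then $I(\mathcal O(X))$ is the annihilator of $\mathbb C[\Gamma/X]$, and $\lambda_{\Gamma/\mathcal O(X)}$ is weakly equivalent to $\lambda_{\Gamma/X}$.

For $P\le\Gamma$ we use two families in $P$, whose ideals are formed in $\mathbb C[P]$:
$$\mathcal X\cap P=\{X\cap P:X\in\mathcal X\},\qquad \mathcal X_P=\{X\in\mathcal X:X\le P\}.$$
Clearly $I(\mathcal X\cap P)=I(\mathcal X)\cap\mathbb C[P]$.

### 2.2. The singular ideal

Let $G$ be a second countable étale groupoid with locally compact Hausdorff unit space. The algebra $\mathscr C_c(G)$ is spanned by the spaces $C_c(U)$, for open bisections $U$. A unit is *Hausdorff* if it can be separated by open sets from every other element of $G$.

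For a unit $x$, consider the nets of Hausdorff units that converge to $x$ and converge to each of their accumulation points in $G$. Their limit sets form a family $\mathcal X(x)$ in $G^x_x$ [Hu1]. We use the following reduction.

**Theorem 2.2** ([GH, Theorem B]). *Let $G$ be amenable and second countable. Then $J\cap\mathscr C_c(G)$ is dense in $J$ if and only if $I(\mathcal X(x))$ is dense in $J(\mathcal X(x))$ for every unit $x$.*

### 2.3. Coset groupoids

For a family $\mathcal X$ in $\Gamma$, the cosets $gX$ with $g\in\Gamma$ and $X\in\mathcal X$ form a Hausdorff étale groupoid $\Gamma\mathcal X$ with unit space $\mathcal X$ [Hu1, Section 5.1]. The sets $g\mathcal X$ are compact open bisections. Under the homomorphism $g\mapsto 1_{g\mathcal X}$, the regular representation at $X$ pulls back to $\lambda_{\Gamma/X}$.

If $(S_n)$ is a right Følner sequence for $\Gamma$, the functions $gX\mapsto|S_n\cap gX|/|S_n|$ show that $\Gamma\mathcal X$ is amenable. Its full and reduced C\*-algebras then agree [BO, Section 5.6].

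## 3. Weak containment and partitions by fixed vectors

**Definition 3.1.** Let $\mathcal X$ be a family in $\Gamma$, let $F\subseteq\Gamma$ be finite, and let $\sigma$ be a representation on $H$. An *$(F,\mathcal X)$-partition* of $\sigma$ consists of positive operators $T_E\in B(H)$, indexed by the sets $E\in\{X\cap F:X\in\mathcal X\}$, such that
$$\sum_E T_E=1\qquad\text{and}\qquad\sigma(g)T_E=T_E\ \text{ for all } g\in E.$$

**Lemma 3.2.** *The existence of an $(F,\mathcal X)$-partition passes to direct sums and to weakly contained representations.*

*Proof.* The first claim is clear. Suppose $\sigma\prec\rho$ and $(T_E)$ is a partition of $\rho$. By Arveson's theorem, the homomorphism $\rho(a)\mapsto\sigma(a)$ extends to a unital completely positive map $\Psi:B(H_\rho)\to B(H_\sigma)$. Each $\rho(g)$ lies in its multiplicative domain, so $(\Psi(T_E))$ is a partition of $\sigma$. ∎

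The next theorem localizes the description of $\lambda_{\Gamma/\mathcal X}$ by representations of the coset groupoid, for which see [Hu2, Section 1].

**Theorem 3.3.** *Let $\Gamma$ be amenable and $\mathcal X$ a family in $\Gamma$. Then $\sigma\prec\lambda_{\Gamma/\mathcal X}$ if and only if $\sigma$ has an $(F,\mathcal X)$-partition for every finite $F\subseteq\Gamma$.*

*Proof.* For $\lambda_{\Gamma/\mathcal X}$, let $T_E$ project onto the span of the basis vectors whose stabilizer meets $F$ exactly in $E$. This is a partition, so Lemma 3.2 gives the "only if" direction.

For the converse, put $\mathcal X_g=\{X\in\mathcal X:g\in X\}$. Let $\mathcal K$ be the set of unital positive maps $\Phi:C(\mathcal X)\to B(H)$ such that
$$\sigma(g)\Phi(f)=\Phi(f)\quad\text{whenever } g\in\Gamma\text{ and } f\text{ is supported in }\mathcal X_g.\tag{3.1}$$
This set is convex and compact in the point-weak\* topology.

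Given a partition for $F$, choose $X_E\in\mathcal X$ with $X_E\cap F=E$. The map $f\mapsto\sum_E f(X_E)T_E$ satisfies (3.1) for $g\in F$. A cluster point of these maps, as $F$ increases, lies in $\mathcal K$. So $\mathcal K\neq\emptyset$.

The formula $(h\Phi)(f)=\sigma(h)\Phi(h^{-1}f)\sigma(h)^*$ defines a continuous affine action of $\Gamma$ on $\mathcal K$. By amenability, $\mathcal K$ contains an equivariant map $\Phi$.

Form the Stinespring space of $\Phi$ from $C(\mathcal X)\odot H$, with
$$\langle f\otimes v,f'\otimes v'\rangle=\langle\Phi(\overline{f'}f)v,v'\rangle.$$
Let $m$ be the representation of $C(\mathcal X)$ by multiplication, and put $U_g(f\otimes v)=gf\otimes\sigma(g)v$. Then $(m,U)$ is covariant, and $v\mapsto1\otimes v$ embeds $\sigma$ in $U$.

If $f$ is supported in $\mathcal X_g$, then $gf=f$, and $f\otimes(\sigma(g)v-v)$ has norm zero by (3.1). Hence $U_g\,m(f)=m(f)$.

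It follows that $1_{g\mathcal X}*f\mapsto U_g\,m(f)$ is a well-defined \*-representation of $C_c(\Gamma\mathcal X)$. Indeed, suppose $\sum_{g\in D}1_{g\mathcal X}*f_g=0$. Divide $\mathcal X$ into finitely many clopen sets $V$ on which $X\cap D^{-1}D$ is constant. On each $V$, the functions $f_g$ sum to zero over every class of the resulting partition of $D$ into cosets, while $U_g\,m(1_V)$ depends only on the class of $g$. So $\sum_g U_g\,m(f_g)=0$.

By Section 2.3, this representation is bounded for the reduced norm. Therefore $\sigma\le U\prec\lambda_{\Gamma/\mathcal X}$. ∎

## 4. Frobenius reciprocity for annihilators

We start with the essential form of Maschke's theorem, due to Lorenz and Passman (see [Pa, §4]). Modules in this lemma are purely algebraic.

**Lemma 4.1.** *Let $H\subseteq\hat H$ be an essential extension of $\mathbb C[\Gamma]$-modules, and let $P\le\Gamma$ have finite index. Then every non-zero $\mathbb C[P]$-submodule of $\hat H$ meets $H$ non-trivially.*

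*Proof.* Replacing $P$ by its core, we may assume it is normal. Choose a $P$-submodule $W$ maximal with $W\cap H=0$. Then $H\oplus W$ is $P$-essential in $\hat H$. It has finitely many $\Gamma$-translates, so their intersection $H'$ is a $\Gamma$-submodule that contains $H$ and is $P$-essential.

Averaging the projection $H'\to H$ along $W$ over $\Gamma/P$ gives a $\Gamma$-linear projection onto $H$. Its kernel meets $H$ trivially and is therefore zero. So $H=H'$. ∎

**Proposition 4.2.** *Let $\Gamma$ be amenable, $\mathcal X$ a family in $\Gamma$, and $X\in\mathcal X$. Suppose $X\le P$, where $P$ is normal or has finite index in $\Gamma$. If $\sigma$ is irreducible and vanishes on $I(\mathcal O(X))$, then $\sigma\prec\operatorname{Ind}_P^\Gamma\rho$ for some representation $\rho$ of $P$ vanishing on $I(\mathcal X_P)$.*

*Proof.* Put $I_0=I(\mathcal X_P)\subseteq\mathbb C[P]$. If $P$ is normal, then $\mathcal O(X)\subseteq\mathcal X_P$, so $\rho=\sigma|_P$ vanishes on $I_0$. By amenability,
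$$\sigma\prec\sigma\otimes\lambda_{\Gamma/P}\cong\operatorname{Ind}_P^\Gamma\rho.$$

Now suppose $\Gamma=\bigsqcup_{i=1}^n g_iP$. Consider the module $V=\mathbb C[\Gamma]/\mathbb C[\Gamma]I_0$ and the vector $\xi=(g_1,\dots,g_n)\in V^n$. If $a\xi=0$, then $a$ annihilates each $g_i\mathbb C[P/X]$, because $I_0$ annihilates $\mathbb C[P/X]$. Thus $a\in I(\mathcal O(X))$. So for a non-zero vector $v$ in the space $H$ of $\sigma$, the rule $a\xi\mapsto\sigma(a)v$ defines a non-zero module map $\mathbb C[\Gamma]\xi\to H$.

Let $\hat H$ be the injective hull of $H$ as an abstract $\mathbb C[\Gamma]$-module. Our map extends to $V^n\to\hat H$, and so there is a non-zero map $V\to\hat H$. The image $w$ of $1$ is non-zero and satisfies $I_0\,\mathbb C[P]w=0$. By Lemma 4.1, the closed $P$-invariant subspace
$$H_0=\{u\in H:\sigma(I_0)u=0\}$$
is non-zero.

Let $\rho$ be the representation of $P$ on $H_0$. The map $\sum_i g_i\otimes u_i\mapsto\sum_i\sigma(g_i)u_i$ is a non-zero bounded intertwiner from $\operatorname{Ind}_P^\Gamma\rho$ to $\sigma$. As $\sigma$ is irreducible, it is a subrepresentation of $\operatorname{Ind}_P^\Gamma\rho$. ∎

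The next lemma replaces a family by a single subgroup.

**Lemma 4.3.** *Let $\sigma$ be irreducible and vanish on $I(\mathcal X)$. Then there is $Y\in\mathcal X$ such that $\sigma$ vanishes on $I(\mathcal O(Y))$, but not on $I(\mathcal Z)$ for any family $\mathcal Z\subsetneq\mathcal O(Y)$.*

*Proof.* For a chain of families $(\mathcal Y_\alpha)$, compactness and Remark 2.1 give $I(\bigcap_\alpha\mathcal Y_\alpha)=\bigcup_\alpha I(\mathcal Y_\alpha)$. By Zorn's lemma there is a minimal family $\mathcal Y\subseteq\mathcal X$ with $\sigma(I(\mathcal Y))=0$. It is non-empty.

If $\mathcal Y=\mathcal Y_1\cup\mathcal Y_2$ for two families, then $I(\mathcal Y_1)I(\mathcal Y_2)\subseteq I(\mathcal Y)$. By irreducibility $\sigma$ vanishes on one of the two factors, so one $\mathcal Y_i$ equals $\mathcal Y$. Consequently every non-empty invariant open subset of $\mathcal Y$ is dense. By Baire's theorem, $\mathcal Y$ has a dense orbit. ∎

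**Theorem 4.4.** *Let $\Gamma$ be amenable, and suppose $I(\mathcal X)$ is not dense in $J(\mathcal X)$. Then there are a finitely generated $\Lambda\le\Gamma$, a minimal member $X$ of $\mathcal X$, a subgroup $Y$ with $X\cap\Lambda\le Y\le\Lambda$, and an irreducible representation $\sigma$ of $\Lambda$ with the following properties.*

1. *$X\cap\Lambda$ satisfies (E1) in $\Lambda$.*
2. *$\sigma$ vanishes on $I(\mathcal O(Y))$, but not on $I(\mathcal Z)$ for any family $\mathcal Z\subsetneq\mathcal O(Y)$. Here families are taken in $\Lambda$.*
3. *$\sigma\not\prec\lambda_{\Lambda/Y}$.*

*Proof.* Let $\Delta\le\Gamma$ and let $\mathcal Y$ be a family in $\Delta$. Call $(\Delta,\mathcal Y)$ *admissible* if every member of $\mathcal Y$ contains a member of $\mathcal Y$ of the form $X\cap\Delta$, with $X$ minimal in $\mathcal X$.

The pair $(\Gamma,\mathcal X)$ is admissible by Zorn's lemma, since $\mathcal X$ is closed under intersections of chains. If $(\Delta,\mathcal Y)$ is admissible and $P\le\Delta$, then so are $(P,\mathcal Y\cap P)$ and $(P,\mathcal Y_P)$.

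Apply Theorem 3.3 to a faithful representation of $C^*(\Gamma)/\overline{I(\mathcal X)}$. It shows that there are an admissible pair $(\Delta,\mathcal Y)$, a finite set $F\subseteq\Delta$, and a representation $\sigma$ of $\Delta$ that vanishes on $I(\mathcal Y)$ and has no $(F,\mathcal Y)$-partition. Choose these data with $|F|$ as small as possible.

The existence of a partition depends only on the restrictions to $\Lambda=\langle F\rangle$, so we may assume $\Delta=\Lambda$. Also, $\sigma$ is weakly contained in a direct sum of irreducible representations vanishing on $I(\mathcal Y)$. By Lemma 3.2 we may therefore assume $\sigma$ is irreducible.

Lemma 4.3 gives $Y\in\mathcal Y$ satisfying (2), and (3) follows from Theorem 3.3. By admissibility, $Y$ contains some $Y_1=X\cap\Lambda\in\mathcal Y$ with $X$ minimal in $\mathcal X$. Since $\mathbb C[\Lambda/Y]$ is a quotient of $\mathbb C[\Lambda/Y_1]$, the representation $\sigma$ vanishes on $I(\mathcal O(Y_1))$.

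Suppose (1) fails, so that $Y_1$ lies in a proper subgroup $P$ that is normal or has finite index. By Proposition 4.2, $\sigma\prec\operatorname{Ind}_P^\Lambda\rho$ with $\rho(I(\mathcal Y_P))=0$.

Write the induced space as $\bigoplus_{gP}H_{gP}$. The group $P'=gPg^{-1}$ acts on $H_{gP}$ by a representation vanishing on $I(\mathcal Y_{P'})$. As $F$ generates $\Lambda$, we have $|F\cap P'|<|F|$. By minimality, this representation has an $(F\cap P',\mathcal Y_{P'})$-partition.

That partition is indexed by the sets $Z\cap F\cap P'=Z\cap F$ with $Z\in\mathcal Y_{P'}\subseteq\mathcal Y$. Taking the direct sum over all cosets therefore gives an $(F,\mathcal Y)$-partition of $\operatorname{Ind}_P^\Lambda\rho$. By Lemma 3.2, $\sigma$ has one too, a contradiction. ∎

We need the following special case in the next section.

**Corollary 4.5.** *Let $P$ be finitely generated and virtually nilpotent, and let $Q\le P$. If $x\in\mathbb C[P]$ and $\|\lambda_{P/Q}(x)\|<c$, then there is $x'\in\mathbb C[P]$ with $\lambda_{P/Q}(x')=\lambda_{P/Q}(x)$ and $\|x'\|_{C^*(P)}<c$.*

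*Proof.* It suffices to show that $I(\mathcal O(Q))$ is dense in $J(\mathcal O(Q))$. If it is not, apply Theorem 4.4. Every proper subgroup of $\Lambda$ lies in a maximal subgroup, which has finite index. So (1) forces $Y=\Lambda$. Then $\sigma$ is trivial by (2), contradicting (3). ∎

## 5. Integrality and density in the singular ideal

### 5.1. A Cayley–Hamilton theorem with bounds

Let $M$ be a group, and give $R=\mathbb C[M]$ the norm of $C^*(M)$. Given automorphisms $\alpha_1,\dots,\alpha_n$ of $M$, let $d\in R$ act on the right module $R^n$ as $\operatorname{diag}(\alpha_1(d),\dots,\alpha_n(d))$.

An *expression* is a formal finite sum of monomials $d_0xd_1\cdots xd_k$ with $d_i\in R$. Such a monomial has *degree* $k$ and *weight* $\prod_i\|d_i\|$. The weight of an expression is the sum of the weights of its monomials. An expression is *monic of degree $t\geq1$* if it is $x^t$ plus monomials of smaller degree.

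The next lemma is the theorem of Paré and Schelter [PS], in the twisted form of Lorenz and Passman [LP]. We include the argument because we need the bounds.

**Lemma 5.1.** *Let $\beta\in M_n(R)$ have entries of norm at most $B$. Then $\psi(\beta)=0$ for a monic expression $\psi$ whose degree and weight are bounded in terms of $n$ and $B$ alone.*

*Proof.* Throughout, "bounded" means bounded in terms of $n$ and $B$. We use induction on $n$. For $n=1$, take $\psi=x-\alpha_1^{-1}(\beta)$.

For $n>1$, let $u'$ be the vector obtained from $u\in R^n$ by setting its first coordinate to zero. Then $u-u'=de_1$, where $d\in R$ has the same norm as that coordinate. Let $\beta'$ be the lower right $(n-1)\times(n-1)$ block of $\beta$, and put $u_0=(\beta e_1)'$. For a monomial $w$ of degree $k$, we claim that
$$w(\beta')u_0=\big(w(\beta)\beta+r_w(\beta)\big)e_1,\tag{5.1}$$
where $r_w$ has degree at most $k$, and its weight is at most that of $w$ times a constant depending on $k$, $n$ and $B$.

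To see this, normalize the coefficients of $w$ and apply its factors from right to left, starting from $u_0=\beta e_1-de_1$. Elements of $R$ preserve the vectors with first coordinate zero. On such a vector $u$, we have $\beta'u=\beta u-\tilde de_1$, with $\|\tilde d\|$ controlled by $n$, $B$ and the coordinates of $u$. Each such correction adds only a term of lower degree. This proves (5.1).

By induction, $\beta'$ satisfies a bounded monic expression. Applying (5.1) to it gives a bounded monic expression whose value $\gamma$ at $\beta$ satisfies $\gamma e_1=0$. The entries of $\gamma$ are bounded, and both $\gamma$ and $R$ preserve $e_1R$.

Apply the induction hypothesis to the action of $\gamma$ on $R^n/e_1R$. It gives a bounded monic $\psi_1$ with $\psi_1(\gamma)R^n\subseteq e_1R$. Hence $\gamma\psi_1(\gamma)=0$. Expanded in terms of $\beta$, this is a bounded monic expression. ∎

### 5.2. Stabilizers along orbits of polynomial growth

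The next lemma says that, along an orbit of a virtually nilpotent group, the generic pattern of stabilizers is periodic and persists at every point. For abelian normal subgroups, compare [LM, Section 5].

**Lemma 5.2.** *Let $N$ be a locally virtually nilpotent normal subgroup of $\Lambda$, and let $N_0\le N$ be finitely generated. Let $E\subseteq\Lambda$ be finite and $Z\le\Lambda$. For $n\in N_0$, put $E(n)=E\cap nZn^{-1}$.*

1. *There is a neighbourhood $U$ of $Z$ such that every subgroup $Z'\in U$ contains $Z\cap N_0$ and satisfies $E(n)\subseteq nZ'n^{-1}$ for all $n\in N_0$.*
2. *There is a normal subgroup $M$ of finite index in $N_0$ such that each coset of $M$ contains an element $n_*$ with $E(n_*)\subseteq E(n)$ for all $n$ in that coset.*

*Proof.* Let $K$ be generated by $N_0$ and the groups $gN_0g^{-1}$, $g\in E$. It is finitely generated and virtually nilpotent, so $Z\cap K$ is finitely generated.

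For $g\in E$ and $n\in N_0$, we have $n^{-1}gn\in Kg$. The set $Z\cap Kg$ is empty or a coset of $Z\cap K$. Let $U$ consist of the subgroups containing a fixed finite generating set of $Z\cap K$ and a fixed element of each non-empty $Z\cap Kg$. This proves (1).

For (2), we use standard facts on nilpotent groups and their real Mal'cev completions; see [Se] and [Ra, Chapter II]. Let $K_1$ be a torsion-free nilpotent normal subgroup of finite index in $K$, and put $Q=Z\cap K_1$. Then $Q$ has finite index in $K_1\cap Q^{\mathbb R}$, and $Q$ is separable in $K$. So there is a normal subgroup $K_2\le K_1$ of finite index in $K$ with
$$K_2\cap Z=K_2\cap Q^{\mathbb R}.$$
Put $M=N_0\cap K_2\cap\bigcap_{g\in E}g^{-1}K_2g$. It is normal and of finite index in $N_0$.

For $g\in E$, let $S_g=\{n\in N_0:g\in E(n)\}$. Suppose $n\in S_g$, and put $z=n^{-1}gn\in Z$. Conjugation by $z$ maps $M$ into $K_2$, and for $m\in M$,
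$$nm\in S_g\iff m^{-1}(zmz^{-1})\in Z\iff m^{-1}(zmz^{-1})\in Q^{\mathbb R}.$$
The homomorphism $m\mapsto zmz^{-1}$ extends to the Mal'cev completions. In exponential coordinates, the last condition is therefore a system of polynomial equations in $m$.

Thus $S_g$ meets each coset of $M$ in a Zariski closed subset. Each coset is irreducible, since $M$ is Zariski dense in $M^{\mathbb R}$. Choose $n_*$ in the coset outside those finitely many sets $S_g$ that do not contain the whole coset. ∎

### 5.3. The norm estimate

**Proposition 5.3.** *Let $\Lambda$ be finitely generated, $N$ a locally virtually nilpotent normal subgroup, and $\mathcal Y$ a family in $\Lambda$. Then $\partial=\{Z\in\mathcal Y:NZ\neq\Lambda\}$ is a family. If $\sigma$ vanishes on $I(\mathcal Y)$, then*
$$\|\sigma(b)\|\le\|\lambda_{\Lambda/\mathcal Y}(b)\|\qquad\text{for all } b\in I(\partial).$$

*Proof.* The condition $NZ=\Lambda$ is invariant, and it is open because $\Lambda$ is finitely generated. So $\partial$ is a family. Replacing $b$ by $b^*b$, we may assume $b=b^*$. Fix $c>\|\lambda_{\Lambda/\mathcal Y}(b)\|$.

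*Step 1: local formulas for $b$.* For each $Z\in\mathcal Y$ there is $\nu\in\mathbb C[N]$ with $(b-\nu)\delta_Z=0$. For $Z\in\partial$ take $\nu=0$, and otherwise use $\Lambda=NZ$. By Remark 2.1 and compactness, finitely many elements $\nu_1,\dots,\nu_s$ suffice for all $Z$.

Let $N_0$ be generated by their supports. Let $D$ be the union of the supports of $b,\nu_1,\dots,\nu_s$, and put $E=D^{-1}D$. Since $\mathcal Y$ is invariant, $b$ agrees with some $\nu_j$ on each basis vector of $\mathbb C[\Lambda/Z]$. So $b$ preserves
$$V_Z=\mathbb C[N_0]\delta_Z\cong\mathbb C[N_0/(Z\cap N_0)].$$

*Step 2: finitely many modules suffice.* Let $U$ be the neighbourhood of $Z$ from Lemma 5.2(1), and let $Z'\in U\cap\mathcal Y$. Then $n\delta_Z\mapsto n\delta_{Z'}$ defines an $N_0$-linear surjection $V_Z\to V_{Z'}$. By Remark 2.1, a formula $b=\nu_j$ that holds at $n\delta_Z$ also holds at $n\delta_{Z'}$. So this surjection commutes with $b$.

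By compactness, there are $Z_1,\dots,Z_q\in\mathcal Y$ with the following property. An element of the algebra generated by $b$ and $N_0$ lies in $I(\mathcal Y)$ as soon as it annihilates $V_{Z_1},\dots,V_{Z_q}$.

*Step 3: lifting $b^k$ to a matrix.* By Lemma 5.2(2) and Remark 2.1, there is a normal subgroup $M$ of finite index in $N_0$ such that, for each $i$ and each $h\in N_0$, the element $b$ agrees with a single $\nu_j$ on all of $h\,\mathbb C[M]\delta_{Z_i}$.

Fix $i$. Put $Q=Z_i\cap N_0$ and $P=MQ$, and write $N_0=\bigsqcup_l h_lP$. Then $\mathbb C[M]\delta_{Z_i}=\mathbb C[P/Q]$ and $V_{Z_i}=\bigoplus_l h_l\,\mathbb C[P/Q]$. Hence $b$ acts on $V_{Z_i}$ by a matrix over $\mathbb C[P]$, and so does each power $b^k$:
$$b^k(h_lv)=\sum_{l'}h_{l'}x_{l'l}v\qquad(v\in\mathbb C[P/Q]),\tag{5.2}$$
where $x_{l'l}\in\mathbb C[P]$.

Each $\lambda_{P/Q}(x_{l'l})$ is a block of $\lambda_{\Lambda/Z_i}(b)^k$, so it has norm less than $c^k$. By Corollary 4.5, we may choose the $x_{l'l}$ to have norm less than $c^k$ in $C^*(P)$.

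The right side of (5.2), now with $v\in\mathbb C[P]$, defines an endomorphism $\beta_i$ of $\mathbb C[N_0]$ as a right $\mathbb C[M]$-module. It induces $b^k$ on the quotient $V_{Z_i}$.

As a basis of this module, take the elements $h_lp$, with $p$ running over a transversal of $P/M$. The matrix entries of $\beta_i$ are the restrictions to $M$ of the elements $p'^{-1}x_{l'l}p$, and so have norm less than $c^k$. Left multiplication by $d\in\mathbb C[M]$ is diagonal in this basis, with entries $(h_lp)^{-1}d\,(h_lp)$.

*Step 4: integrality.* Apply Lemma 5.1 to $c^{-k}(\beta_1\oplus\dots\oplus\beta_q)$. The size $q[N_0:M]$ of this matrix does not depend on $k$. We obtain a monic expression $\psi$ with coefficients in $\mathbb C[M]$, whose weight is at most a constant $C\geq1$ independent of $k$, such that $\psi(c^{-k}b^k)$ annihilates every $V_{Z_i}$.

By Step 2, $\sigma(\psi(c^{-k}b^k))=0$. Let $t$ be the degree of $\psi$. The operator $T=c^{-k}\sigma(b)^k$ is self-adjoint, so
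$$\|T\|^t=\|T^t\|\le C\max(1,\|T\|)^{t-1}.$$
Hence $\|T\|\le C$, that is, $\|\sigma(b)\|\le C^{1/k}c$. Let $k\to\infty$, and then let $c$ decrease to $\|\lambda_{\Lambda/\mathcal Y}(b)\|$. ∎

### 5.4. The density theorem

**Theorem 5.4.** *Let $\Gamma$ be amenable and let $\mathcal X$ be a family whose minimal members are tame. Then $I(\mathcal X)$ is dense in $J(\mathcal X)$, and the three conditions of Theorem C are equivalent.*

*Proof.* Suppose density fails, and take $\Lambda$, $X$, $Y$ and $\sigma$ from Theorem 4.4. As $X$ is tame, $X\cap\Lambda$ fails (E2). Let $L$ be the core of $X\cap\Lambda$ in $\Lambda$. There is then a normal subgroup $N\supseteq L$ such that $N/L$ is locally virtually nilpotent and $NY=\Lambda$.

Every member of $\mathcal O(Y)$ contains $L$. So $1-g\in I(\mathcal O(Y))$ for $g\in L$, and $\sigma$ is trivial on $L$. Passing to $\Lambda/L$, we may assume $L$ is trivial.

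The family $\partial=\{Z\in\mathcal O(Y):NZ\neq\Lambda\}$ does not contain $Y$. By Theorem 4.4(2), $\sigma(I(\partial))\neq0$. By irreducibility, $\sigma(I(\partial))H$ spans a dense subspace of $H$.

Let $x\in J(\mathcal O(Y))$ and $b\in I(\partial)$, and choose $x_n\in\mathbb C[\Lambda]$ converging to $x$. Since $x_nb\in I(\partial)$, Proposition 5.3 gives
$$\|\sigma(x_nb)\|\le\|\lambda_{\Lambda/Y}(x_nb)\|\longrightarrow0.$$
Thus $\sigma(x)\sigma(b)=0$ for all such $b$, and so $\sigma(x)=0$. This contradicts Theorem 4.4(3), and proves density.

In Theorem C, density gives (2)⇒(1), and Theorem 3.3 gives (1)⇒(3). For (3)⇒(2), let $a\in I(\mathcal X)$ have support $D$, and take $F=D^{-1}D$. If $v$ is fixed by $X\cap F$, then $\sigma(g)v$ depends only on $gX$ for $g\in D$. Hence $\sigma(a)v=0$. Such vectors span a dense subspace, so $\sigma(a)=0$. ∎

**Corollary 5.5.** *Let $\Gamma$ be amenable and $H,K\le\Gamma$, and suppose the minimal members of $\mathcal O(K)$ are tame. Then $\lambda_{\Gamma/H}\prec\lambda_{\Gamma/K}$ if and only if*
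$$1_{H\cap S}\in\operatorname{span}_{\mathbb Q}\{1_{gKh\cap S}:g,h\in\Gamma\}$$
*for every finite $S\subseteq\Gamma$.*

*Proof.* By Theorem 5.4, weak containment means that the ideal $I(\mathcal O(K))$ annihilates $\mathbb C[\Gamma/H]$. Since this ideal is two-sided, that holds exactly when each of its elements sums to zero on $H$. Its elements supported in $S$ are the functions on $S$ orthogonal to all $1_{gKh\cap S}$. The claim follows by linear algebra, as all these indicator functions are rational. ∎

**Theorem 5.6.** *Let $G$ be an amenable second countable étale groupoid such that the minimal members of every $\mathcal X(x)$ are tame. Then $J\cap\mathscr C_c(G)$ is dense in $J$, and $C^*_{ess}(G)$ is the enveloping C\*-algebra of $\mathscr C_c(G)/(J\cap\mathscr C_c(G))$. If $G$ is ample, the singular ideal of its complex Steinberg algebra is dense in $J$.*

*Proof.* The isotropy groups are countable and amenable, so density follows from Theorems 2.2 and 5.4. The second claim follows because $C^*(G)=C^*_r(G)$ [BGHL, Corollary 6.10]. For ample $G$, the singular ideal of the Steinberg algebra is dense in $J\cap\mathscr C_c(G)$ by [GH, Theorem G]. ∎

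## 6. Groups and subgroups satisfying the tameness condition

**Proposition 6.1.** *A subgroup $X\le\Gamma$ is tame in each of the following cases.*

1. *$\Gamma\in\mathcal C$.*
2. *There is a possibly transfinite descending chain $(\Gamma_\alpha)$ from $\Gamma$ to $X$, with intersections at limit ordinals, in which each $\Gamma_{\alpha+1}$ is normal or has finite index in $\Gamma_\alpha$. This includes separable subgroups, subnormal subgroups, and subgroups with finitely many conjugates.*
3. *$X$ is a minimal member of a family of finite subgroups.*
4. *$\Gamma$ acts on a rooted tree of bounded degree, and $X$ is a limit of vertex stabilizers.*

*Proof.* Let $\Lambda\le\Gamma$ be finitely generated, and put $Y=X\cap\Lambda$. We may assume $Y\neq\Lambda$.

(1) Choose $N$ as in the definition of $\mathcal C$. If $NY=\Lambda$, then (E2) fails. Otherwise $NY$ lies in a maximal subgroup. That subgroup has finite index, so (E1) fails.

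(2) The least $\alpha$ with $\Lambda\not\le\Gamma_\alpha$ is a successor. Then $\Lambda\cap\Gamma_\alpha$ is a proper subgroup of $\Lambda$ containing $Y$, and it is normal or has finite index.

(3) The subgroups containing a given finite subgroup form an open set. By compactness, the family has finitely many minimal members. Conjugation permutes them, so (2) applies.

(4) Let $X=\lim_n\Gamma_{v_n}$, and let $d$ bound the degree. For large $n$, the group $\Lambda$ does not fix $v_n$. Let $w_n$ be the first vertex on the path from the root to $v_n$ that $\Lambda$ does not fix. Then $\Lambda_{v_n}\le\Lambda_{w_n}$ and $1<[\Lambda:\Lambda_{w_n}]\le d$. There are only finitely many subgroups of index at most $d$ in $\Lambda$, so one of the $\Lambda_{w_n}$ contains $Y$. ∎

Cases (1)–(3) contain the four cases of [GH, Theorem C].

**Proposition 6.2.** *The class $\mathcal C$ is closed under subgroups, quotients and directed unions. It contains the groups listed in Theorem B. In particular, it contains*

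- *every restricted permutational wreath product $A\wr_\Omega\Delta$ with $A$ locally virtually nilpotent and $\Delta\in\mathcal M$,*
- *the Houghton groups, and*
- *every elementary amenable group of finite Hirsch length.*

*Proof.* The closure properties follow from the definition. For the list in Theorem B, it suffices to show that the stated quotients lie in $\mathcal M$.

For the first Grigorchuk group this is due to Grigorchuk and Wilson [GW], extending Pervova's theorem. For torsion GGS groups it is due to Francoeur and Leemann [FL]. Finitely generated amenable linear groups are virtually solvable [Ti], and so have no maximal subgroups of infinite index [MS]. For finitely generated metabelian groups, the same conclusion is a theorem of Hall [Ha].

The base group of $A\wr_\Omega\Delta$ is locally virtually nilpotent. Houghton groups are (locally finite)-by-abelian. An elementary amenable group of finite Hirsch length is linear modulo a locally finite normal subgroup [We]. ∎

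This proves Theorems B and D. Isotropy groups in a groupoid of germs are subquotients of the acting group, so Theorem B applies to every amenable second countable groupoid of germs of a group in $\mathcal C$.

Case (4) of Proposition 6.1 has a consequence for arbitrary amenable groups.

**Corollary 6.3.** *Let an amenable group $\Gamma$ act on a spherically homogeneous rooted tree of bounded degree. Let $\kappa$ be its Koopman representation on the boundary, with the uniform measure. Then $C^*_\kappa(\Gamma)$ is the enveloping C\*-algebra of $\kappa(\mathbb C[\Gamma])$.*

*Proof.* The representation $\kappa$ is weakly equivalent to $\lambda_{\Gamma/\mathcal X}$, where $\mathcal X$ is the closure of the set of vertex stabilizers. Apply Proposition 6.1(4) and Theorem 5.4. ∎

Exceptional subgroups do occur in amenable groups. For example, every proper subgroup of an infinite finitely generated simple amenable group [JM] is exceptional. The next example shows that, in the remaining case, amenability would be needed already to construct the partitions of Section 3.

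**Example 6.4.** Let $\Gamma$ be the free product of three groups of order two, with generating set $F$. Let $\mathcal X$ consist of the subgroups all of whose conjugates meet $F$. We claim that $I(\mathcal X)=0$.

Given $0\neq a\in\mathbb C[\Gamma]$, choose a longest reduced word $w$ in its support. Label the edges of a path by the letters of $w$, read from right to left. Let each generator swap the endpoints of the edges carrying its label and fix all other vertices. Every vertex is fixed by some generator, so all stabilizers lie in $\mathcal X$. Among words in the support of $a$, only $w$ carries the first vertex to the last. Hence $a\notin I(\mathcal X)$.

The character sending each generator to $-1$ therefore vanishes on $I(\mathcal X)$, yet it has no $(F,\mathcal X)$-partition.

By Theorem 4.4 and the proof of Theorem 5.4, a positive answer to the following question would settle Question 1.1 for all second countable groupoids.

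**Question 6.5.** Let $Y$ be an exceptional subgroup of a finitely generated amenable group $\Lambda$. Is the annihilator of $\mathbb C[\Lambda/Y]$ dense in $\ker\lambda_{\Lambda/Y}$?

## References

[BK] B. Bekka and M. Kalantar, *Quasi-regular representations of discrete groups and associated C\*-algebras*, Trans. Amer. Math. Soc. 373 (2020).

[BGHL] K. A. Brix, J. Gonzales, J. B. Hume and X. Li, *On Hausdorff covers for non-Hausdorff groupoids*, arXiv:2503.23203.

[BO] N. P. Brown and N. Ozawa, *C\*-algebras and finite-dimensional approximations*, Amer. Math. Soc., 2008.

[CEPSS] L. O. Clark, R. Exel, E. Pardo, A. Sims and C. Starling, *Simplicity of algebras associated to non-Hausdorff groupoids*, Trans. Amer. Math. Soc. 372 (2019).

[FL] D. Francoeur and P.-H. Leemann, *Subgroup induction property for branch groups*, arXiv:2011.13310.

[GH] J. Gonzales and J. B. Hume, *On dense subalgebras of the singular ideal in groupoid C\*-algebras*, arXiv:2511.04391.

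[GW] R. I. Grigorchuk and J. S. Wilson, *A structural property concerning abstract commensurability of subgroups*, J. London Math. Soc. 68 (2003).

[Ha] P. Hall, *On the finiteness of certain soluble groups*, Proc. London Math. Soc. 9 (1959).

[Hu1] J. B. Hume, *Characterizations of zero singular ideal in étale groupoid C\*-algebras via compressible maps*, arXiv:2509.07262.

[Hu2] J. B. Hume, *Quasi-regular representations, algebraic covers, and singular ideals*, arXiv:2612.01690.

[JM] K. Juschenko and N. Monod, *Cantor systems, piecewise translations and simple amenable groups*, Ann. of Math. 178 (2013).

[LM] A. Le Boudec and N. Matte Bon, *Growth of actions of solvable groups*, arXiv:2205.11924.

[LP] M. Lorenz and D. S. Passman, *Integrality and normalizing extensions of rings*, J. Algebra 61 (1979).

[MS] G. A. Margulis and G. A. Soifer, *Maximal subgroups of infinite index in finitely generated linear groups*, J. Algebra 69 (1981).

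[MSz] D. Martínez and N. Szakács, *Algebraic singular functions are not always dense in the ideal of C\*-singular functions*, arXiv:2510.01947.

[PS] R. Paré and W. Schelter, *Finite extensions are integral*, J. Algebra 53 (1978).

[Pa] D. S. Passman, *Infinite crossed products*, Academic Press, 1989.

[Ra] M. S. Raghunathan, *Discrete subgroups of Lie groups*, Springer, 1972.

[Se] D. Segal, *Polycyclic groups*, Cambridge University Press, 1983.

[Ti] J. Tits, *Free subgroups in linear groups*, J. Algebra 20 (1972).

[We] B. A. F. Wehrfritz, *On elementary amenable groups of finite Hirsch number*, J. Austral. Math. Soc. Ser. A 58 (1995).
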